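# A Short Proof That Optimal Network Inspection Does Not Depend on the Number of Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article revisits the network inspection game of Dahan, Sela, and Amin, in which a defender positions $b_1$ detectors against at most $b_2$ attacks. Their main theorem concerns the case where $b_2$ is below the size $m^*$ of a maximum set packing. It states that the equilibrium detection rate $r^*$ is then independent of $b_2$, and that inspection strategies that are optimal against one attack remain optimal against $b_2$ attacks. We give a short, self-contained proof. By moving a single detector, we show that no optimal single-attack strategy targets a component with probability above $r^*/b_1$. Such a strategy can therefore be scaled up to $b_2$ attacks, and the theorem follows from one chain of inequalities. The proof covers the larger range $b_2\le b_1/r^*$, and also shows that both players use all their resources in equilibrium.

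*Subject classifications:* Games/group decisions: noncooperative; Search and surveillance.

## 1. Introduction

An operator of a water or gas network can rarely watch every component at once, so she moves her detectors according to a random schedule. She typically knows what each detector can observe, but not how many components an adversary is able to strike. A schedule that stays optimal over a wide range of attack budgets is therefore valuable.

Dahan, Sela, and Amin (2022), henceforth DSA, proved that such schedules exist in a general detection model. Their main result (Theorem 2 in the arXiv version, whose numbering we follow) lets the defender plan against a single attack whenever the attack budget is below the packing number of the network. Their method for solving the inspection problem exactly depends on this reduction. In this article, we ask: *What is the least that one needs to know about the single-attack game in order to solve the game with many attacks?*

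### 1.1. Main Contributions

We show that one inequality suffices: every optimal attack distribution of the single-attack game puts mass at most $r^*/b_1$ on each component (Lemma 1). Combined with a classical sampling scheme (Lemma 2), it gives the main theorem of DSA in full (Theorem 1). The only result that we use without proof is the minimax theorem.

The simplification has two sources.

Firstly, DSA allow for an optimal distribution with a component of mass above $1/m^*$. They transfer the excess to other components, verify through a series of contradiction arguments that the transfer is possible and preserves optimality, and iterate. We show that such a component never exists, so this whole construction can be dropped.

Secondly, their proof relies on an earlier theorem stating that both players exhaust their resources (their Theorem 1). That theorem has its own proof, based on bounds from cyclic strategies. We compute the value of the game first, and the use of all resources then follows in a few lines.

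The argument also gives more than the original statement. It applies whenever $b_2\le b_1/r^*$, a threshold that is at least $m^*$ and can be arbitrarily larger. Strictly below the threshold, it identifies all the equilibria (Proposition 1). Section 4 draws the consequences for the inspection problem. The complete proofs and two examples are in the supplementary material that follows the references.

### 1.2. Related Work

The game generalizes the hide-and-seek game of von Neumann (1953). It was later extended to components with different security levels (Milošević et al. 2023), to heterogeneous sensors (McCann and Dahan 2023), and to location-dependent detection (Bahamondes and Dahan 2023, 2024). In particular, McCann and Dahan (2023) show that equilibrium inspection strategies are insensitive to small attack budgets when the monitoring sets are disjoint. For overlapping monitoring sets, the proof of DSA is the only earlier one that we know of.

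Two of our ideas come from DSA: the plan of bounding the single-attack probabilities and then multiplying them by $b_2$, and the device of relocating the least useful detector. What we add is to apply this relocation to a positioning supplied by complementary slackness, which proves the bound at once and for every optimal distribution.

Lemma 2 is not new. It is the systematic sampling scheme of Madow (1949), known in security games as comb sampling (Tsai et al. 2010). DSA obtain the corresponding existence statement from Farkas' lemma, and Bahamondes and Dahan (2023) give an algorithmic version.

## 2. Problem Description

In this section, we recall the model of DSA.

### 2.1. Defender and Attacker Models

Let $\mathcal V$ and $\mathcal E$ be finite nonempty sets of nodes and components. A detector at node $i$ monitors a set $\mathcal C_i\subseteq\mathcal E$, and each component belongs to at least one of these sets. For $S\subseteq \mathcal V$, we write $\mathcal C_S=\bigcup_{i\in S}\mathcal C_i$.

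Given positive integers $b_1$ and $b_2$, the defender chooses a *positioning* in $\mathcal A_1=\{S\subseteq\mathcal V: |S|\le b_1\}$, and the attacker chooses an *attack plan* in $\mathcal A_2=\{T\subseteq\mathcal E:|T|\le b_2\}$. The case $b_1=0$ is trivial: the defender has one action, the attacker strikes $\min\{b_2,|\mathcal E|\}$ components, and the detection rate is $0$.

Let $\Delta(X)$ denote the set of probability distributions on $X$. The players draw $S$ and $T$ independently from an *inspection strategy* $\sigma^1\in\Delta(\mathcal A_1)$ and an *attack strategy* $\sigma^2\in\Delta(\mathcal A_2)$. We identify an action with the strategy concentrated on it. The monitoring and attack probabilities of a component $e$ are
$$\eta_{\sigma^1}(e)=\mathbb P_{\sigma^1}(e\in\mathcal C_S),\qquad \rho_{\sigma^2}(e)=\mathbb P_{\sigma^2}(e\in T).$$
The expected number of undetected attacks is
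$$U(\sigma^1,\sigma^2)=\mathbb E\,|T\setminus\mathcal C_S|=\sum_{e\in\mathcal E}\rho_{\sigma^2}(e)\bigl(1-\eta_{\sigma^1}(e)\bigr).\tag{1}$$
The *expected detection rate* is $r(\sigma^1,\sigma^2)=\mathbb E\bigl[\,|T\cap\mathcal C_S|/|T|\,\bigr]$. We read this ratio as $1$ when $T=\emptyset$, a convention that affects equilibria only when the defender can monitor the entire network.

### 2.2. Network Inspection Problem

Given a target $\alpha\in(0,1]$, problem $(\mathcal P)$ asks for the smallest $b_1$, together with a strategy $\sigma^1$, such that $r(\sigma^1,\sigma^2)\ge\alpha$ for every $\sigma^2$ that maximizes $U(\sigma^1,\cdot)$.

## 3. Game-Theoretic Analysis

In this section, we solve the game with many attacks in terms of the game with one attack.

### 3.1. Zero-Sum Game

Let $\Gamma(b_1,b_2)$ be the game in which the defender minimizes $U$ and the attacker maximizes it. We use the minimax theorem (von Neumann 1928) in the following form: a finite zero-sum game has a value, each player has a mixed strategy that guarantees this value, and the Nash equilibria are exactly the pairs of such *optimal* strategies.

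Applying the theorem to the matrix with entries $\mathbf 1\{e\in\mathcal C_S\}$, we define
$$r^*=r^*_{b_1}:=\max_{\sigma^1\in\Delta(\mathcal A_1)}\ \min_{e\in\mathcal E}\ \eta_{\sigma^1}(e)\;=\;\min_{p\in\Delta(\mathcal E)}\ \max_{S\in\mathcal A_1}\ p(\mathcal C_S).\tag{2}$$
This number does not involve $b_2$. We call a maximizer on the left a *maximin strategy*, and a minimizer on the right a *minimax distribution*.

The best payoff of a single attack against $\sigma^1$ is $1-\min_e\eta_{\sigma^1}(e)$. Hence the maximin strategies are exactly the equilibrium inspection strategies of $\Gamma(b_1,1)$.

### 3.2. Set Covers and Set Packings

Let $n^*$ be the minimum size of a *set cover*, that is, a set $S$ with $\mathcal C_S=\mathcal E$. Let $m^*$ be the maximum size of a *set packing*, that is, a set $T\subseteq\mathcal E$ with $|T\cap\mathcal C_i|\le1$ for every node $i$.

If $b_1\ge n^*$, then $r^*=1$. If $b_1<n^*$, then every positioning misses some component, so $r^*<1$. In that case, a uniformly random $b_1$-subset of a minimum set cover shows that $r^*\ge b_1/n^*>0$.

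Finally, taking $p$ in (2) to be uniform on a maximum set packing gives $r^*\le b_1/m^*$, that is,
$$m^*\le b_1/r^*.\tag{3}$$
The bounds $b_1/n^*$ and $b_1/m^*$ also appear in DSA.

### 3.3. Equilibrium Analysis of Game $\Gamma(b_1,b_2)$

Our analysis has three steps: we bound the single-attack probabilities, scale them up, and read off the equilibria.

**Step 1: A bound on the single-attack probabilities.**

**Lemma 1.** *If $b_1<n^*$, then every minimax distribution $p$ satisfies $p(e)\le r^*/b_1$ for all $e\in\mathcal E$.*

The reason is that a component targeted by $p$ is monitored with probability $r^*<1$, so some best response to $p$ misses it. That best response covers mass $r^*$ with $b_1$ detectors, so one detector can be withdrawn at a loss of at most $r^*/b_1$. Moving this detector to the missed component cannot be profitable.

**Step 2: From one attack to $b_2$ attacks.**

**Lemma 2 (Madow 1949).** *Let $p\in\Delta(\mathcal E)$ satisfy $b_2\,p(e)\le1$ for all $e$. Then some attack strategy $\tau$, supported on plans of size exactly $b_2$, has $\rho_\tau=b_2\,p$.*

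**Step 3: The detection rate in equilibrium.** By Lemma 1, every minimax distribution satisfies the hypothesis of Lemma 2 when $b_1<n^*$ and $b_2\le b_1/r^*$. This leads to the main result.

**Theorem 1.** *Suppose that $b_2\le b_1/r^*_{b_1}$. By (3), this holds whenever $b_2\le m^*$.*

*(i) Every equilibrium inspection strategy of $\Gamma(b_1,1)$ is an equilibrium inspection strategy of $\Gamma(b_1,b_2)$.*

*(ii) Every equilibrium of $\Gamma(b_1,b_2)$ has expected detection rate $r^*_{b_1}$.*

*(iii) If $b_1<n^*$, then the value of $\Gamma(b_1,b_2)$ is $b_2(1-r^*_{b_1})$, and in every equilibrium $|S|=b_1$ and $|T|=b_2$ with probability one.*

For $b_2<m^*$, parts (i) and (ii) are Theorem 2 of DSA, and the last assertion of (iii) is the content of their Theorem 1. They also remark that both results hold at $b_2=m^*$.

Their Theorem 1 adds that the equilibria can be computed using only actions of full size, which follows from (iii). Indeed, enlarging an action never hurts its player, so the inner optimization in each player's minimax problem can be restricted to full-size actions. By (iii), the same restriction on the outer optimization removes no optimal strategy.

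Strictly below the threshold, part (i) has a converse.

**Proposition 1.** *Suppose that $b_1<n^*$ and $b_2<b_1/r^*$. Then $(\sigma^1,\sigma^2)$ is an equilibrium of $\Gamma(b_1,b_2)$ if and only if $\sigma^1$ is a maximin strategy and $\rho_{\sigma^2}/b_2$ is a minimax distribution.*

In particular, every equilibrium in this range monitors each component with probability at least $b_1/n^*$. Since no positioning is a set cover, the defender must randomize. By Lemma 1, no component is attacked with certainty, so the attacker must randomize as well. This recovers Proposition 3 of DSA.

## 4. Solution of the Network Inspection Problem

Theorem 1 yields the reduction of $(\mathcal P)$ to the single-attack game that was found by DSA.

**Corollary 1.** *If $b_2\le m^*$, then the optimal value of $(\mathcal P)$ is the smallest $b_1$ with $r^*_{b_1}\ge\alpha$, and every maximin strategy for this $b_1$ is optimal.*

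The proof of Theorem 1 also shortens the computation of equilibria. The procedure in the appendix of DSA solves the linear program (2), reallocates the dual probabilities so that none exceeds $1/m^*$, and runs a second column generation algorithm to build an attack strategy. By Lemma 1 and (3), there is never anything to reallocate. By the proof of Lemma 2, an equilibrium attack plan can be sampled directly from the dual solution, using one uniform random number.

## 5. Final Remarks

In this article, we derived the independence of optimal inspection from the attack budget by one relocation of a detector. The natural threshold is $b_1/r^*$, and set packings serve only to bound it from below.

The argument uses perfect detection when it infers that a component detected with probability below one is missed entirely by some positioning. A question for future work is which threshold takes the place of $b_1/r^*$ when detectors can fail.

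# Supplementary Material

## EC.1. Proofs of Section 3

**Proof of Lemma 1.** Let $\sigma$ be a maximin strategy. By (2), $\eta_\sigma(e)\ge r^*$ for all $e$ and $p(\mathcal C_S)\le r^*$ for all $S\in\mathcal A_1$. Therefore
$$r^*\le\sum_{e}p(e)\,\eta_\sigma(e)=\sum_{S}\sigma_S\,p(\mathcal C_S)\le r^*.$$
It follows that $\eta_\sigma(e)=r^*$ whenever $p(e)>0$, and that $p(\mathcal C_S)=r^*$ whenever $\sigma_S>0$.

Fix $e$ with $p(e)>0$. Since $\eta_\sigma(e)=r^*<1$, some $S$ with $\sigma_S>0$ has $e\notin\mathcal C_S$. There is a set $S'\subseteq S$ with
$$|S'|<b_1\qquad\text{and}\qquad p(\mathcal C_{S'})\ge r^*-r^*/b_1 .$$
Indeed, if $|S|<b_1$, take $S'=S$. Otherwise, the $b_1$ sets $\mathcal C_S\setminus\mathcal C_{S\setminus\{i\}}$, $i\in S$, are disjoint subsets of $\mathcal C_S$. One of them has mass at most $r^*/b_1$, and we take $S'=S\setminus\{i\}$ for that $i$.

Let $j$ be a node that monitors $e$. Then $S'\cup\{j\}\in\mathcal A_1$ and $e\notin\mathcal C_{S'}$, so
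$$r^*\ge p(\mathcal C_{S'\cup\{j\}})\ge r^*-r^*/b_1+p(e).\qquad\square$$

**Proof of Lemma 2.** Partition $[0,b_2)$ into half-open intervals $I_e$ of lengths $b_2\,p(e)$. Draw $\theta$ uniformly from $[0,1)$, and let $T$ be the set of components whose interval contains one of the points $\theta,\theta+1,\dots,\theta+b_2-1$.

Each interval has length at most $1$, so it contains at most one of these points. Hence $|T|=b_2$. Moreover, $\mathbb P(e\in T)$ equals the expected number of points in $I_e$, which is its length $b_2\,p(e)$. $\square$

**Proof of Theorem 1.** Let $\sigma$ be any equilibrium inspection strategy of $\Gamma(b_1,1)$, that is, any maximin strategy.

If $b_1\ge n^*$, then $r^*=1$ and $\sigma$ detects every attack. Thus $\Gamma(b_1,b_2)$ has value $0$, the strategy $\sigma$ is optimal, and every equilibrium has detection rate $1$.

Now let $b_1<n^*$, and let $p$ be a minimax distribution. By Lemma 1, $b_2\,p(e)\le b_2r^*/b_1\le1$ for all $e$, so Lemma 2 provides an attack strategy $\tau$ with $\rho_\tau=b_2\,p$. By (1) and (2), for all $T\in\mathcal A_2$ and $S\in\mathcal A_1$,
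$$U(\sigma,T)\;\le\;|T|\,(1-r^*)\;\le\;b_2(1-r^*)\;\le\;b_2\bigl(1-p(\mathcal C_S)\bigr)\;=\;U(S,\tau).\tag{EC.1}$$
Hence the value of the game is $b_2(1-r^*)$, and $\sigma$ is optimal. This proves (i).

Let $(\sigma^1,\sigma^2)$ be any equilibrium. Since $\sigma^2$ guarantees the value against $\sigma$, the first inequality in (EC.1) gives
$$b_2(1-r^*)\le U(\sigma,\sigma^2)\le(1-r^*)\,\mathbb E_{\sigma^2}|T|.$$
As $r^*<1$ and $|T|\le b_2$, this forces $|T|=b_2$ with probability one. Consequently,
$$r(\sigma^1,\sigma^2)=1-U(\sigma^1,\sigma^2)/b_2=r^*,$$
which proves (ii).

Finally, each $S$ in the support of $\sigma^1$ is a best response to $\sigma^2$, so $U(S,\sigma^2)=b_2(1-r^*)>0$. Thus $S$ misses a component that is attacked with positive probability. If $|S|<b_1$, adding a node that monitors this component would decrease $U$. Hence $|S|=b_1$, which completes (iii). $\square$

**Proof of Proposition 1.** We characterize the optimal strategies of each player separately.

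*Attacker.* By Theorem 1(iii), an optimal $\sigma^2$ has $\rho_{\sigma^2}/b_2\in\Delta(\mathcal E)$. For any $\sigma^2$ with $p:=\rho_{\sigma^2}/b_2\in\Delta(\mathcal E)$, we have $U(S,\sigma^2)=b_2(1-p(\mathcal C_S))$. This is at least $b_2(1-r^*)$ for every $S\in\mathcal A_1$ exactly when $p$ is a minimax distribution.

*Defender.* Maximin strategies are optimal by Theorem 1(i). Conversely, let $\sigma^1$ be optimal. Fix a component $e$, with point mass $\delta_e$, and a minimax distribution $p$. By Lemma 1, $b_2\,p<1$ everywhere, so $q=(1-\varepsilon)p+\varepsilon\delta_e$ satisfies the hypothesis of Lemma 2 for small $\varepsilon>0$. The resulting attack strategy earns at most $b_2(1-r^*)$ against $\sigma^1$. By (1), this gives the first inequality in
$$r^*\le\sum_{f\in\mathcal E}q(f)\,\eta_{\sigma^1}(f)=(1-\varepsilon)\,\mathbb E_{\sigma^1}\bigl[p(\mathcal C_S)\bigr]+\varepsilon\,\eta_{\sigma^1}(e)\le(1-\varepsilon)r^*+\varepsilon\,\eta_{\sigma^1}(e).$$
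Hence $\eta_{\sigma^1}(e)\ge r^*$ for every $e$, so $\sigma^1$ is a maximin strategy. $\square$

## EC.2. Proof of Section 4

**Proof of Corollary 1.** Against a nonempty plan $T$, the detection rate of a maximin strategy is the average of its monitoring probabilities over $T$, which is at least $r^*_{b_1}$. So this strategy is feasible for $(\mathcal P)$ whenever $r^*_{b_1}\ge\alpha$.

Conversely, let $(b_1,\sigma^1)$ be feasible. If $b_1\ge n^*$, then $r^*_{b_1}=1\ge\alpha$. Otherwise, choose a best response $T$ to $\sigma^1$ with $|T|=b_2$. One exists because $b_2\le m^*\le|\mathcal E|$ and enlarging a plan never decreases $U$. By Theorem 1(iii), $U(\sigma^1,T)\ge b_2(1-r^*_{b_1})$, so
$$\alpha\le r(\sigma^1,T)=1-U(\sigma^1,T)/b_2\le r^*_{b_1}.\qquad\square$$

## EC.3. Examples

**Example 1 (The threshold can far exceed $m^*$).** Take $2k$ components, and for each pair of components a node that monitors exactly that pair. Then $m^*=1$ and $n^*=k$, so the range $b_2<m^*$ is empty. For $b_1<k$, the uniform distribution in (2) gives $r^*\le b_1/k$, which matches the lower bound $b_1/n^*$. Theorem 1 therefore applies to every $b_2\le k$.

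**Example 2 (The threshold cannot be raised in general).** This is a special case of an example of DSA. Let $\mathcal E=\{e_0,\dots,e_n\}$, and let $\mathcal C_i=\{e_0,e_i\}$ for $i=1,\dots,n$. Then $m^*=n^*=n$, so $r^*=b_1/n$ for $b_1<n$, and the threshold equals $n$. Let $S=\{1,\dots,b_1\}$.

- For $b_2=n+1$, the pair $(S,\mathcal E)$ is an equilibrium with detection rate $(b_1+1)/(n+1)>r^*$. So Theorem 1(ii) fails just above the threshold.
- For $b_2=n$, the pair $(S,\{e_1,\dots,e_n\})$ is an equilibrium although $S$ is not a maximin strategy. So the strict inequality in Proposition 1 is needed.
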